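# A short proof of the large deviation principle for local mean-field diffusions in a random environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Müller extended the Dawson–Gärtner theorem to diffusions with spatial structure and a random environment. We give a short proof at full strength. Its hardest step, bounding the entropy by the action, reduces to one explicit test function. The proof also removes the exponential tightness hypothesis from Müller's path-space theorem.

## 1. The theorem

Fix $T,\sigma>0$. The environment space $W\subset\mathbb R^p$ is locally compact, that is, closed in some open set $W_0$. This covers compact, closed and open $W$. Put
$$Z=\mathbb T^d\times W,\qquad E=Z\times\mathbb R,\qquad \Omega=Z\times C([0,T]),\qquad \mathcal C=C([0,T],\mathcal P(E)).$$
Spaces of probability measures carry the weak topology, and $\mathcal C$ carries the uniform topology. Points of $E$ are $(z,\theta)$ with $z=(x,w)$. Primes denote $\theta$-derivatives, and $\langle m,f\rangle=\int f\,dm$.

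Let $n=N^d$, and let $x_1,\dots,x_n\in\mathbb T^d$ be the sites $k/N$. Given $\zeta_x\in\mathcal P(W)$ and $\nu_x\in\mathcal P(\mathbb R)$, put $\pi_x=\delta_x\otimes\zeta_x\otimes\nu_x$ and $\pi=\int\pi_x\,dx$. Take $(z_i,X^i_0)$ independent with laws $\pi_{x_i}$, and consider
$$dX^i_t=b(z_i,X^i_t,\mu^N_t)\,dt+\sigma\,dB^i_t,\qquad \mu^N_t=\frac1n\sum_i\delta_{(z_i,X^i_t)},\tag{1}$$
with independent Brownian motions $B^i$. Let $\mathbb P^N$ be the law on $\Omega^n$, and let $L^N=\frac1n\sum_i\delta_{(z_i,X^i)}$. For $Q\in\mathcal P(\Omega)$, let $\Pi Q\in\mathcal C$ be the flow of the laws of $(z,X_t)$. Thus $\mu^N=\Pi L^N$.

Any measure $\frac1n\sum_i\delta_{(x_i,w_i,\theta_i)}$ is called *empirical*. So is any flow obtained by moving the $\theta_i$ continuously. A measure is *uniform* if its $x$-marginal is Lebesgue measure.

Fix $\varphi\in C^2(\mathbb R)$ with $\varphi\ge0$ and $\varphi\to\infty$ at infinity. Define the closed sets $\mathcal C_R=\{\mu:\sup_t\langle\mu_t,\varphi\rangle\le R\}$. Let $\mathcal C_*$ consist of the flows of uniform measures that lie in some $\mathcal C_R$. Write $\mathcal L_mf=\frac{\sigma^2}2f''+b(\cdot,m)f'$.

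**Hypotheses.**

- **(A1)** The maps $x\mapsto\zeta_x,\nu_x$ are continuous, and $\sup_x\langle\nu_x,e^{\ell\varphi}\rangle<\infty$ for some $\ell>0$.
- **(A2)** For each $R$, $b$ is continuous on $E\times\{m\text{ uniform}:\langle m,\varphi\rangle\le R\}$. For each $N$, the drift of (1) is Borel, and is locally bounded in the spins for each environment.
- **(A3a)** For some $\lambda>0$ and all large $N$, every empirical $m$ satisfies $\langle m,\mathcal L_m\varphi+\frac{\sigma^2}2\varphi'^2\rangle\le\lambda\langle m,\varphi\rangle$.
- **(A3b)** For each $\mu\in\mathcal C_*$ there is $\lambda>0$ with $\mathcal L_{\mu_t}\varphi+\frac{\sigma^2}2\varphi'^2\le\lambda\varphi$ on $[0,T]\times E$.
- **(A4)** For each $R$, if empirical flows $\rho\in\mathcal C_R$ converge to $\mu\in\mathcal C_*$, then
$$\Delta(\rho,\mu):=\int_0^T\big\langle\rho_t,|b(\cdot,\rho_t)-b(\cdot,\mu_t)|^2\big\rangle\,dt\to0.$$

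These are Assumptions 1.1, 1.3, 3.1 and 3.4 of [M], slightly weakened. There $\ell>1$ is required, and (A4) is also imposed along sequences in $\mathcal C_*\cap\mathcal C_R$.

**The action.** Let $\mathcal D=C_c^\infty(\mathbb T^d\times W_0\times\mathbb R)$. For a distribution $\xi$ set
$$|\xi|_m^2=\sup_{g\in\mathcal D}\Big\{\langle\xi,g\rangle-\frac{\sigma^2}2\langle m,g'^2\rangle\Big\}.$$
As in [DG, M], a flow is *absolutely continuous* if for each compact $K$ there is an absolutely continuous function $k$ such that $|\langle\mu_t-\mu_s,g\rangle|\le|k(t)-k(s)|$ for all $g$ in some neighbourhood of $0$ in $\mathcal D_K$. Here $\mathcal D_K$ denotes the test functions supported in $K$. By separability, the derivative $\dot\mu_t$ then exists for almost every $t$. We use the same notions on $\mathbb R$.

For $\mu\in\mathcal C_*$ define
$$S_{\rm dyn}(\mu)=\int_0^T|\dot\mu_t-\mathcal L_{\mu_t}^*\mu_t|^2_{\mu_t}\,dt,\qquad S_{\rm fib}(\mu)=\int_Z\int_0^T|\dot\mu^z_t-\mathcal L_{\mu_t,z}^*\mu^z_t|^2_{\mu^z_t}\,dt\,\varrho(dz),$$
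where $\mathcal L_{m,z}$ is $\mathcal L_m$ at fixed $z$. The first formula applies when $\mu$ is absolutely continuous. The second applies when $\mu_t=\varrho(dz)\mu_t^z(d\theta)$ for all $t$, with $\mu^z$ absolutely continuous for $\varrho$-almost every $z$. Otherwise the respective quantity is $+\infty$. Let $H$ denote relative entropy.

**Theorem 1** ([M, Theorem 3.5]). *Under (A1)–(A4), $\mu^N$ satisfies the large deviation principle (LDP) on $\mathcal C$ with speed $n$ and good rate function*
$$S(\mu)=H(\mu_0|\pi)+S_{\rm dyn}(\mu)=H(\mu_0|\pi)+S_{\rm fib}(\mu)\qquad(\mu\in\mathcal C_*),$$
*and $S=\infty$ off $\mathcal C_*$.*

The printed fibre formula in [M] omits the square on the norm and leaves implicit that the $z$-marginal is constant in time. Both are needed for the equality.

For a drift $\alpha(t,z,\theta)$, let $\mathsf P^\alpha_y\in\mathcal P(\Omega)$ be the law of $(z,X)$, where $dX=\alpha(t,z,X)\,dt+\sigma\,dB$ and $(z,X_0)=y$. For $\mu\in\mathcal C_*$ define the *frozen* objects
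$$b^\mu(t,z,\theta)=b(z,\theta,\mu_t),\qquad P^\mu_x=\int\mathsf P_y^{b^\mu}\pi_x(dy),\qquad P^\mu=\int P^\mu_x\,dx,\qquad \mathbb P^N_\mu=\bigotimes_iP^\mu_{x_i}.$$

**Theorem 2.** *Under (A1)–(A4), $L^N$ satisfies the LDP on $\mathcal P(\Omega)$ with speed $n$ and good rate function $I(Q)=H(Q|P^{\Pi Q})$ if $\Pi Q\in\mathcal C_*$, and $I(Q)=\infty$ otherwise.*

This is [M, Theorem 5.3] without its additional hypothesis that $L^N$ is exponentially tight.

## 2. Previous proofs and what is new

Dawson and Gärtner [DG] proved the theorem without space or environment. Müller [M] extended their argument. To my knowledge, his is the only previous proof under these hypotheses.

Other methods cover other settings.

- Kipnis and Olla [KO] treat independent Brownian motions.
- Dai Pra and den Hollander [DH] treat bounded drifts in a random environment. Müller notes a gap in their identification of the rate function.
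- The weak convergence method [BDF, F] assumes uniqueness for a controlled limit equation. In [BS], its rate function is converted to the action by a mimicking theorem.
- The viscosity method [FK], recently used for vanishing noise in [P], requires a comparison principle on a space of measures.

The central difficulty is to lift a flow of finite action to a path measure of no greater entropy. Results of this type include the Cattiaux–Léonard theorem [CL1, CL2] and superposition principles such as [BRS]. We use none of them. The table shows what replaces each part of the previous proof.

| Step | In [M] | Here |
|---|---|---|
| Entropy $\le$ action | Finite-dimensional LDPs, projective limit, killed semigroups, Schauder theory with parameters, mollification and a commutator estimate | One test function (Lemma 2) |
| Independent particles | An abstract infinite-dimensional LDP | A finite-dimensional tilt, which also constructs the lift (Lemma 3) |
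| Action $\le$ entropy, fibre formula | Föllmer's drift representation, density of gradients | The entropy inequality and Riesz representation |
| Exponential tightness | Proved for flows, assumed for paths in general | Proved once, for paths (Lemma 8) |

The new ingredients are the proofs of Lemmas 2 and 8.

Several ideas are borrowed. Freezing the interaction, the moment bound and the variational form of the action come from [DG]. Duality with Feynman–Kac functionals is used in [CL2]. Mixing a test function with a Lyapunov function is familiar from comparison arguments [FK], and concave truncation is familiar from Fokker–Planck theory. Lemma 3 is Cramér's tilt with a standard quadratic penalty.

## 3. Preliminaries

Replacing $\theta$ by $\theta/\sigma$ preserves the hypotheses and the rate functions. **From now on $\sigma=1$.** We use the following textbook facts.

**(F1) Girsanov** [SV, §§6.4, 10.1, 10.2; LS, Ch. 7]. Let $\alpha$ be a locally bounded Borel drift on $[0,T]\times\mathbb R^k$. Suppose it is bounded, or its generator $\mathcal L$ satisfies $\mathcal LU\le\lambda U$ for some $C^2$ function $U\ge0$ tending to infinity. Then $dX=\alpha\,dt+dB$ has a unique law from each starting point. This law has density $\exp(\int\alpha\cdot dX-\frac12\int|\alpha|^2dt)$ with respect to Wiener measure. By (A2) and (A3), all the laws above therefore exist for large $N$.

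**(F2) Feynman–Kac** [K, §2.9]. Let $\beta,c$ be smooth compactly supported functions of $(t,z,\theta)$. Put $u(t,z,\theta)=\mathbb E\exp\int_t^Tc(s,z,X_s)\,ds$, where $dX=\beta\,ds+dB$ and $X_t=\theta$. Then $u,\partial_tu,u',u''$ are jointly continuous, and $\partial_tu+\frac12u''+\beta u'+cu=0$.

**(F3) Entropy** [DE, Lemma 1.4.3]. On a Polish space, $H(Q|P)=\sup_{\Phi\in C_b}\{\langle Q,\Phi\rangle-\log\langle P,e^\Phi\rangle\}$, and $H(\cdot|P)$ has compact sublevel sets.

**(F4) Exponential bounds.** For a continuous local martingale $M$ with $M_0=0$, the process $e^{M-\langle M\rangle/2}$ is a supermartingale. Hence $\Pr(M_T\ge r,\langle M\rangle_T\le s)\le e^{-r^2/2s}$ for $r,s>0$. By Fernique's theorem, the $\frac14$-Hölder seminorm $[B]$ of Brownian motion has all exponential moments.

**(F5) Generalities** [DZ, Lemma 1.2.18, Theorem 4.2.1]. A weak LDP and exponential tightness give an LDP with good rate function. Such an LDP passes to continuous images by contraction.

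The map $\Pi$ is continuous. Indeed, if $Q_k\to Q$, couple the paths so that they converge almost surely. The time marginals then converge in bounded Lipschitz distance, uniformly in $t$.

We also need a Lyapunov function that controls $w$. The family $(\zeta_x)$ is compact, hence tight. Choose compact sets $K_j\subset\operatorname{int}_WK_{j+1}$ exhausting $W$, with $\sup_x\zeta_x(K_j^c)\le e^{-2j}$. Choose continuous $\kappa_j:W\to[0,1]$ equal to $0$ on $K_j$ and to $1$ off $K_{j+1}$. Then
$$V(z,\theta)=\varphi(\theta)+\sum_j\kappa_j(w)$$
is continuous and has compact sublevel sets. Since $V\ge\varphi$ and $V'=\varphi'$, (A3a) and (A3b) hold for $V$. Decreasing $\ell$, we may assume
$$\ell\le\tfrac12,\qquad C_0:=\sup_x\langle\pi_x,e^{\ell V}\rangle<\infty.$$

**Lemma 1.** *Let $\alpha_k,\alpha$ be continuous drifts to which (F1) applies for each $z$. If $\alpha_k\to\alpha$ locally uniformly and $y_k\to y$, then $\mathsf P^{\alpha_k}_{y_k}\to\mathsf P^\alpha_y$. In particular, $x\mapsto P_x^\mu$ is continuous for $\mu\in\mathcal C_*$.*

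*Proof.* For $y=(z,\theta)$ and $\Phi\in C_b(\Omega)$, (F1) gives $\langle\mathsf P_y^\alpha,\Phi\rangle=\mathbb E[\Phi(z,\theta+B)\,\mathcal E]$, where $\mathcal E$ is the stochastic exponential of $\int\alpha(t,z,\theta+B_t)\,dB_t$ at time $T$. The integrands for $(\alpha_k,y_k)$ converge almost surely, uniformly in $t$. So $\mathcal E_k\to\mathcal E$ in probability. These variables are nonnegative with mean one, so they converge in $L^1$. The last assertion follows from the continuity of $x\mapsto\pi_x$. ∎

## 4. The key inequality

In Sections 4–6, fix $\mu\in\mathcal C_*$ and write $b,P_x,P$ for $b^\mu,P_x^\mu,P^\mu$. By (A2), $b$ is continuous. Put
$$\mathcal Gf=\partial_tf+\tfrac12f''+bf'+\tfrac12f'^2.$$
With $\lambda$ from (A3b),
$$\psi=e^{-\lambda t}V\quad\text{satisfies}\quad\mathcal G\psi\le0.\tag{2}$$
Let $\mathcal T$ consist of the functions $f$ on $[0,T]\times E$ that are constant outside a compact set and have $f,\partial_tf,f',f''$ continuous. Define
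$$A(f)=\langle\mu_T,f_T\rangle-\langle\mu_0,f_0\rangle-\int_0^T\langle\mu_t,\mathcal Gf\rangle\,dt,\qquad A^*=\sup_{f\in\mathcal T}A(f).$$

**Lemma 2.** *Let $c$ be smooth and compactly supported on $[0,T]\times\mathbb T^d\times W_0\times\mathbb R$. Put $\Phi_c(z,X)=\int_0^Tc(t,z,X_t)\,dt$ and $v(y)=\log\langle\mathsf P^b_y,e^{\Phi_c}\rangle$. Then*
$$\int_0^T\langle\mu_t,c_t\rangle\,dt\le\langle\mu_0,v\rangle+A^*.$$

*Proof.* Let $M=T\|c\|_\infty$ and $0<\varepsilon<\frac12$. The set $K_\varepsilon=\{\varepsilon\psi\le2M+2\}$ is compact. Choose a smooth compactly supported $\beta$ with $|b-\beta|\le\varepsilon$ on $K_\varepsilon$. Let $f=\log u$, with $u$ from (F2). Then
$$|f|\le M,\qquad f_T=0,\qquad\mathcal Gf=-c+(b-\beta)f'.$$
Fix a smooth concave $\chi$ that is the identity on $(-\infty,M+1]$ and constant on $[M+2,\infty)$. Our test function is
$$F=\chi(G),\qquad G=(1-2\varepsilon)f+\varepsilon\psi.$$
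Off $K_\varepsilon$ we have $G\ge M+2$. So $F\in\mathcal T$, and $\chi'(G)$ vanishes off $K_\varepsilon$.

By Cauchy–Schwarz, $G'^2\le(1-\varepsilon)\big[(1-2\varepsilon)f'^2+\varepsilon\psi'^2\big]$. Together with (2), this gives on $K_\varepsilon$
$$\mathcal GG\le(1-2\varepsilon)\Big[-c+(b-\beta)f'-\frac\varepsilon2f'^2\Big]+\varepsilon\,\mathcal G\psi\le-(1-2\varepsilon)c+\varepsilon.$$
Since $0\le\chi'\le1$ and $\chi''\le0$, we obtain everywhere
$$\mathcal GF=\chi'(G)\,\mathcal GG+\tfrac12(\chi''+\chi'^2-\chi')(G)\,G'^2\le-(1-2\varepsilon)\chi'(G)c+\varepsilon.$$
Also $F_T=\chi(\varepsilon\psi_T)\ge0$. Therefore
$$A^*\ge A(F)\ge-\langle\mu_0,F_0\rangle+(1-2\varepsilon)\int_0^T\langle\mu_t,\chi'(G_t)c_t\rangle\,dt-\varepsilon T.$$

Let $\varepsilon\to0$. We have $\chi'(G)=1$ wherever $\varepsilon\psi\le1$. Moreover $\beta\to b$ locally uniformly, so $f_0\to v$ pointwise by Lemma 1. Hence $F_0\to v$ pointwise. Since $|F_0|\le M+2$, bounded convergence finishes the proof. ∎

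## 5. Tilting

For $\Phi\in C_b(\Omega)$, the function $a_\Phi(x)=\log\langle P_x,e^\Phi\rangle$ is continuous by Lemma 1. Put
$$\Lambda(\Phi)=\int a_\Phi\,dx,\qquad\hat\Phi=\Phi-a_\Phi(x),\qquad Q^\Phi=e^{\hat\Phi}P.$$
Then $Q^\Phi$ is a uniform probability measure, and $H(Q^\Phi|P)=\langle Q^\Phi,\hat\Phi\rangle=\langle Q^\Phi,\Phi\rangle-\Lambda(\Phi)$.

**Lemma 3.** *Let $\Phi_j\in C_b(\Omega)$ and $r_j\in\mathbb R$ for $j\ge1$, and let $s<\infty$. Suppose that all finite linear combinations satisfy*
$$\sum_j\xi_jr_j-\Lambda\Big(\sum_j\xi_j\Phi_j\Big)\le s.\tag{3}$$
*Then there is $Q\in\mathcal P(\Omega)$ with $\langle Q,\Phi_j\rangle=r_j$ for all $j$, with $H(Q|P)\le s$, and with*
$$\liminf_N\frac1n\log\mathbb P^N_\mu(L^N\in O)\ge-s\quad\text{for every open }O\ni Q.\tag{4}$$

*Proof.* Over $\xi\in\mathbb R^k$, maximize the left side of (3) minus $|\xi|^2/2k$. This smooth function vanishes at $0$ and is at most $s-|\xi|^2/2k$. So it has a maximizer $\xi$, and $|\xi|^2\le2ks$.

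Let $\Phi=\sum_{j\le k}\xi_j\Phi_j$ and $Q_k=Q^\Phi$. The first-order condition gives
$$\langle Q_k,\Phi_j\rangle=r_j-\frac{\xi_j}k\quad(j\le k),\qquad H(Q_k|P)=\sum_j\xi_jr_j-\Lambda(\Phi)-\frac{|\xi|^2}k\le s.$$
By (F3), a subsequence of $(Q_k)$ converges to some $Q$ with $H(Q|P)\le s$. Since $|\xi_j|/k\le\sqrt{2s/k}$, we get $\langle Q,\Phi_j\rangle=r_j$.

An open set $O\ni Q$ contains some $Q_k=Q^\Phi$. Consider the product probability $\widetilde{\mathbb P}=e^{n\langle L^N,\hat\Phi\rangle}\mathbb P_\mu^N$. Under it, for $g\in C_b(\Omega)$, the variable $\langle L^N,g\rangle$ has variance at most $\|g\|_\infty^2/n$. Its mean is a Riemann sum converging to $\langle Q^\Phi,g\rangle$. Hence $L^N\to Q^\Phi$ in probability.

For $\gamma>0$, the set $O'=O\cap\{\langle\cdot,\hat\Phi\rangle<s+\gamma\}$ is a neighbourhood of $Q^\Phi$. Thus
$$\mathbb P_\mu^N(L^N\in O)\ge e^{-n(s+\gamma)}\,\widetilde{\mathbb P}(L^N\in O')=e^{-n(s+\gamma)}(1-o(1)).\qquad∎$$

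## 6. Entropy equals action

**Proposition 4.** $\ \inf\{H(Q|P):\Pi Q=\mu\}=H(\mu_0|\pi)+A^*$.

*Proof.* Suppose $\Pi Q=\mu$. For $g\in C_b(E)$ and $f\in\mathcal T$, the function
$$\Phi=g(z,X_0)+f_T(z,X_T)-f_0(z,X_0)-\int_0^T\mathcal Gf(t,z,X_t)\,dt$$
is bounded and continuous. By Itô's formula and (F4), $\langle P,e^\Phi\rangle\le\langle\pi,e^g\rangle$. So (F3) gives
$$H(Q|P)\ge\langle\mu_0,g\rangle-\log\langle\pi,e^g\rangle+A(f).$$
Taking suprema over $g$ and $f$ proves "$\ge$".

Conversely, suppose $s=H(\mu_0|\pi)+A^*<\infty$. In the notation of Lemma 2, $a_{\Phi_c}(x)=\log\langle\pi_x,e^v\rangle$, so $\langle\pi,e^{v-a_{\Phi_c}}\rangle=1$. As $\mu_0$ is uniform, (F3) yields $\langle\mu_0,v\rangle-\Lambda(\Phi_c)\le H(\mu_0|\pi)$. Lemma 2 now gives
$$\int_0^T\langle\mu_t,c_t\rangle\,dt-\Lambda(\Phi_c)\le s.$$
Choose a sequence of such functions $c_j$ that determines finite measures. By linearity in $c$, (3) holds for $\Phi_j=\Phi_{c_j}$ and $r_j=\int_0^T\langle\mu_t,c_j(t,\cdot)\rangle\,dt$. Lemma 3 gives $Q$ with $H(Q|P)\le s$ and $dt\,(\Pi Q)_t=dt\,\mu_t$. Both flows are continuous, so $\Pi Q=\mu$. ∎

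**Lemma 5.** *We have $A^*\le S_{\rm dyn}(\mu)$ and $A^*\le S_{\rm fib}(\mu)$. Both are equalities if $\mu=\Pi Q$ for some $Q$.*

*Proof.* Suppose $S_{\rm dyn}(\mu)<\infty$, and call its integrand $q_t$. For $g\in\mathcal D$ and $s<t$, the definition of the norm gives
$$\langle\mu_t-\mu_s,g\rangle\le\int_s^t\Big(q_r+\big\langle\mu_r,\mathcal L_{\mu_r}g+\tfrac12g'^2\big\rangle\Big)dr.\tag{5}$$
A partition of unity in $z$ and mollification in $\theta$ extend (5) to the time slices of any $f\in\mathcal T$. For a partition $(t_j)$ of $[0,T]$,
$$\langle\mu_T,f_T\rangle-\langle\mu_0,f_0\rangle=\sum_j\langle\mu_{t_{j+1}}-\mu_{t_j},f_{t_j}\rangle+\sum_j\int_{t_j}^{t_{j+1}}\langle\mu_{t_{j+1}},\partial_rf_r\rangle\,dr.$$
Apply (5) to the first sum and let the mesh tend to zero. This gives $A(f)\le S_{\rm dyn}(\mu)$. The same argument in each fibre, integrated against $\varrho$, gives $A(f)\le S_{\rm fib}(\mu)$.

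For the converse, assume $A^*<\infty$. Write $A(f)=A_0(f)-\frac12\|f'\|^2$, where $A_0$ is linear and the norm is that of $L^2(dt\,\mu_t)$. Scaling $f$ shows that $|A_0(f)|\le\sqrt{2A^*}\,\|f'\|$. By the Riesz theorem there is a Borel function $h$ with
$$\tfrac12\|h\|^2\le A^*,\qquad A_0(f)=\int_0^T\langle\mu_t,h_tf_t'\rangle\,dt.$$
Taking $f$ to be a function of time multiplied by $g\in\mathcal D$, we obtain
$$\langle\mu_t-\mu_s,g\rangle=\int_s^t\langle\mu_r,\mathcal L_{\mu_r}g+h_rg'\rangle\,dr.\tag{6}$$
If $g\in\mathcal D_K$ and $|g'|,|g''|\le1$, the integrand is bounded by $C_K+\langle\mu_r,|h_r|\rangle$, which is integrable. Hence $\mu$ is absolutely continuous.

Differentiating (6) for a countable dense set of $g$ gives $\dot\mu_t-\mathcal L_{\mu_t}^*\mu_t=-(h_t\mu_t)'$ for almost every $t$. Since $hg'-\frac12g'^2\le\frac12h^2$, we get $S_{\rm dyn}(\mu)\le\frac12\|h\|^2\le A^*$.

Finally, let $\mu=\Pi Q$. Disintegrate $Q=\varrho(dz)Q^z$, and let $\mu^z$ be the continuous flow of marginals of $Q^z$. Take $g=g_1(z)g_2(\theta)$ in (6). As $g_1$ is arbitrary, for $\varrho$-almost every $z$ the flow $\mu^z$ satisfies (6) at rational times for a countable dense set of $g_2$. By continuity it does so for all times and all $g_2$. The preceding argument therefore applies in almost every fibre. Integrating over $z$ gives $S_{\rm fib}(\mu)\le\frac12\|h\|^2\le A^*$. ∎

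If $H(\mu_0|\pi)+A^*$ is finite, Proposition 4 supplies the $Q$ required in Lemma 5. If it is infinite, so are both expressions in Theorem 1. In either case,
$$\inf_{\Pi Q=\mu}I(Q)=H(\mu_0|\pi)+S_{\rm dyn}(\mu)=H(\mu_0|\pi)+S_{\rm fib}(\mu).\tag{7}$$

## 7. The large deviation principle

Under either $\mathbb P^N$ or $\mathbb P^N_\mu$, let $\mathcal G^i$ denote $\mathcal G$ formed with the actual drift of particle $i$ and evaluated at $(t,z_i,X_t^i)$. Let $\psi=e^{-\lambda t}V$ with any $\lambda>0$. For stopping times $\tau_i\le T$, apply (F4) to $\ell\sum_i\int_0^{\cdot\wedge\tau_i}\psi'\,dB^i$. By Itô's formula,
$$\mathbb E\exp\sum_i\Big[\ell\psi(\tau_i,z_i,X^i_{\tau_i})-\int_0^{\tau_i}\mathcal G^i(\ell\psi)\,dt\Big]\le C_0^n.\tag{8}$$

**Lemma 6.** *Fix $a>0$ and either sequence of laws. For all sufficiently large $R$ and $N$, the event $\{\sup_t\langle\mu_t^N,V\rangle>R\}$ has probability at most $e^{-na}$.*

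*Proof.* Take $\lambda$ from (A3a) or (A3b), so that $\sum_i\mathcal G^i(\ell\psi)\le0$. Stop all particles when $\langle\mu^N_t,V\rangle\ge R$ first holds, or at $T$. Then (8) bounds the probability by $C_0^n\exp(-n\ell e^{-\lambda T}R)$. ∎

**Lemma 7.** *Let $\mu\in\mathcal C_*$ and $a,\gamma>0$. There is an open $U\ni\mu$ such that, for large $N$ and every event $\Gamma\subset\{\mu^N\in U\}$,*
$$\mathbb P(\Gamma)\le e^{n\gamma}\,\mathbb P'(\Gamma)+2e^{-na},$$
*where $\mathbb P,\mathbb P'$ are $\mathbb P^N,\mathbb P^N_\mu$ in either order.*

*Proof.* By Lemma 6, choose $R$ so that $\mu\in\mathcal C_R$ and $\{\mu^N\notin\mathcal C_R\}$ has probability at most $e^{-na}$ under both laws. Let $\delta=\min(\gamma,\gamma^2/8a)$. By (A4), choose $U$ so that $\Delta(\rho,\mu)\le\delta$ for all empirical $\rho\in U\cap\mathcal C_R$.

By (F1), $d\mathbb P/d\mathbb P'=\exp(M_T+\frac12\langle M\rangle_T)$, where $M$ is a continuous $\mathbb P$-local martingale with $\langle M\rangle_T=n\Delta(\mu^N,\mu)$. On $\Gamma\cap\{\mu^N\in\mathcal C_R\}$ we have $\langle M\rangle_T\le n\delta$. By (F4), the part of this event where $M_T\ge n\gamma/2$ has $\mathbb P$-probability at most $e^{-na}$. On the remaining part, the density is at most $e^{n\gamma}$. ∎

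**Lemma 8.** *$L^N$ is exponentially tight under $\mathbb P^N$.*

*Proof.* Fix $a>0$ and take $R$ from Lemma 6. The set $\mathcal K=\{m:\langle m,V\rangle\le R\}$ is compact. The event $\Gamma=\{\mu^N_t\in\mathcal K\text{ for all }t\}$ has probability at least $1-e^{-na}$.

*Reduction to finitely many drifts.* Apply (A4) to constant flows. Each uniform $\bar m\in\mathcal K$ has an open neighbourhood in which every empirical $m\in\mathcal K$ satisfies $\langle m,|b(\cdot,m)-b(\cdot,\bar m)|^2\rangle\le1$. Finitely many of these neighbourhoods, with centres $m_1,\dots,m_q$, cover the compact set of uniform measures in $\mathcal K$. For large $N$ they also cover the empirical measures in $\mathcal K$, because every limit point of those is uniform. Hence the errors
$$\eta_t^i=\min_j|b(z_i,X^i_t,\mu_t^N)-b(z_i,X^i_t,m_j)|$$
satisfy
$$\sum_i\int_0^T(\eta_t^i)^2dt\le nT\quad\text{on }\Gamma.\tag{9}$$

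*Few particles travel far.* Choose one $\lambda$ for which (A3b) holds for all the constant flows $m_j$. Using (2) for the minimizing $j$, and $\ell\le\frac12$, we get
$$\mathcal G^i(\ell\psi)\le\ell\big(-\tfrac12\psi'^2+\eta^i_t|\psi'|+\tfrac14\psi'^2\big)\le(\eta_t^i)^2.$$
Stop particle $i$ when $V(z_i,X_t^i)\ge r$ first holds, or at $T$. Let $\mathcal N_r$ count the particles that reach this level, and put $c=\ell e^{-\lambda T}/2$. Then (8) and (9) give
$$\mathbb E\big[1_\Gamma\,e^{2cr\mathcal N_r}\big]\le(C_0e^T)^n.\tag{10}$$

*Most paths lie in a compact set.* Suppose particle $i$ stays in $\{V\le r\}$ and $\int_0^T(\eta^i_t)^2dt+[B^i]\le r$. The drifts $b(\cdot,m_j)$ are bounded on $\{V\le r\}$. So (1) and Cauchy–Schwarz bound the $\frac14$-Hölder seminorm of $X^i$ by a constant depending on $r$ but not on $N$. By Arzelà–Ascoli, $(z_i,X^i)$ lies in a fixed compact set $\Omega_r$. Therefore, on $\Gamma$,
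$$rn\,L^N(\Omega_r^c)\le r\mathcal N_r+nT+\sum_i[B^i].$$
By (10), Cauchy–Schwarz and (F4), $\mathbb E[1_\Gamma\exp(crnL^N(\Omega_r^c))]\le C^n$, with $C$ independent of $r$ and $N$. So we can choose $r_k$ with
$$\mathbb P^N\big(\Gamma,\ L^N(\Omega_{r_k}^c)>1/k\big)\le e^{-n(a+k)}\qquad(k\ge1).$$
The set $\{Q:Q(\Omega_{r_k}^c)\le1/k\text{ for all }k\}$ is compact by Prokhorov's theorem. The probability that $L^N$ lies outside it is at most $2e^{-na}$. ∎

**Proof of Theorem 2.** Fix $Q\in\mathcal P(\Omega)$ and put $\mu=\Pi Q$.

*Lower bound.* Suppose $s=I(Q)<\infty$. Then $Q$ is uniform, so (F3) gives $\langle Q,\Phi\rangle-\Lambda(\Phi)=\langle Q,\hat\Phi\rangle\le s$ for all $\Phi\in C_b(\Omega)$. Apply Lemma 3 to a measure-determining sequence $\Phi_j$, with $r_j=\langle Q,\Phi_j\rangle$. The measure it produces is $Q$ itself, so (4) holds.

Given an open $O\ni Q$, apply Lemma 7 with $a>s$ to the event $\{L^N\in O\cap\Pi^{-1}U\}$. Letting $\gamma\to0$ gives
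$$\liminf_N\frac1n\log\mathbb P^N(L^N\in O)\ge-I(Q).\tag{11}$$

*Local upper bound.* For $0<s<I(Q)$ we find an open $O\ni Q$ with
$$\limsup_N\frac1n\log\mathbb P^N(L^N\in O)\le-s.\tag{12}$$
If $Q$ is not uniform, some neighbourhood of $Q$ contains no value of $L^N$ for large $N$. If $\mu$ lies in no $\mathcal C_R$, take $O=\Pi^{-1}(\mathcal C\setminus\mathcal C_R)$ with $R$ large, and use Lemma 6.

Otherwise $\mu\in\mathcal C_*$. Choose $s<s'<H(Q|P^\mu)$. By (F3) there is $\Phi\in C_b(\Omega)$ with $\langle Q,\Phi\rangle>s'$ and $\langle P^\mu,e^\Phi\rangle<1$. Markov's inequality and the arithmetic–geometric mean inequality give, for large $N$,
$$\mathbb P_\mu^N\big(\langle L^N,\Phi\rangle>s'\big)\le e^{-ns'}\Big(\frac1n\sum_i\langle P^\mu_{x_i},e^\Phi\rangle\Big)^n\le e^{-ns'}.$$
Lemma 7, with $a=s$ and $\gamma=s'-s$, yields (12) for $O=\{\langle\cdot,\Phi\rangle>s'\}\cap\Pi^{-1}U$.

By (11) and (12), $I\ge s$ throughout $O$, so $I$ is lower semicontinuous. Finite covers turn (12) into the upper bound on compact sets. Lemma 8 and (F5) complete the proof. ∎

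**Proof of Theorem 1.** Contract Theorem 2 along $\Pi$. The resulting good rate function $\inf_{\Pi Q=\mu}I(Q)$ is infinite off $\mathcal C_*$, and on $\mathcal C_*$ it is given by (7). ∎

## 8. The concrete local mean-field model

It remains to check that the hypotheses cover the model of [M, Theorems 1.10 and 1.11]. There $\sigma=1$, $W$ is compact, and
$$b=-\partial_\theta\Psi+b_J,\qquad b_J(x,w,m)=\int J(x-\tilde x,w,\tilde w)\,\tilde\theta\;m(d\tilde x,d\tilde w,d\tilde\theta).$$
The potential is $\Psi=\bar\Psi(\theta)+w_1\theta$, where $\bar\Psi$ is a polynomial of even degree at least two with positive leading coefficient. The families $\zeta_x,\nu_x$ are continuous, and $\sup_x\langle\nu_x,e^{2\Psi}\rangle<\infty$.

The kernel $J$ belongs to $L^2(\mathbb T^d;C(W^2))$, with norm $\|J\|_2$. Put $\|J\|_{2,N}^2=\frac1n\sum_i\|J(x_i)\|_\infty^2$. It is assumed that $\|J-J_N\|_{2,N}\to0$, where $J_N(x_i)$ is the average of $J$ over the lattice cell centred at $x_i$.

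Take $\varphi=1+\theta^2$. Then (A1) holds for small $\ell$, and the drift of (1) is continuous for each $N$. By Cauchy–Schwarz,
$$b_J(x,w,m)^2\le\langle m,\varphi\rangle\cdot\begin{cases}\|J\|_2^2&\text{if }m\text{ is uniform},\\ \|J\|_{2,N}^2&\text{if }m\text{ is empirical and }x\text{ is a site}.\end{cases}\tag{13}$$
For a continuous kernel $\tilde J$, Jensen's inequality on the cells gives $\limsup_N\|J-\tilde J\|_{2,N}\le\|J-\tilde J\|_2$. Also, $b_{\tilde J}$ is continuous on the compact set $Z\times\{m:\langle m,\varphi\rangle\le R\}$, because $\theta$ is uniformly integrable under these measures.

- **(A2)** follows from (13) by approximating $J$ in $L^2$ by continuous $\tilde J$.
- **(A3a) and (A3b)** follow from (13) and the bound $\mathcal L_m\varphi+\frac12\varphi'^2=1+2\theta b+2\theta^2\le C\varphi+b_J^2$.
- **(A4).** If empirical flows $\rho\in\mathcal C_R$ converge to $\mu\in\mathcal C_*$, their sizes $N$ tend to infinity. So the supremum of $|b_J(\cdot,\rho_t)-b_J(\cdot,\mu_t)|$ over times, sites and environments has upper limit at most $2\sqrt R\,\|J-\tilde J\|_2$. This can be made arbitrarily small.

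Thus Theorems 1 and 2 hold for this model. The evenness of $J$ and the condition $c_\Psi>\|\bar J\|_{L^1}$ assumed in [M] are not needed.

**Remark.** For this model, [M, Theorem 5.12] also rewrites $I$ relative to the law $P^0$ obtained with $J=0$. If $\Pi Q\in\mathcal C_*$, then $\beta_t=b_J(z,(\Pi Q)_t)$ is bounded, and (F1) gives
$$Y:=\log\frac{dP^{\Pi Q}}{dP^0}=\int_0^T\beta_t\,(dX_t+\partial_\theta\Psi\,dt)-\frac12\int_0^T\beta_t^2\,dt.$$
Since $Y$ has exponential moments under both measures, $I(Q)=H(Q|P^0)-\langle Q,Y\rangle$ whenever either entropy is finite. The formula printed in [M] omits the term containing $\partial_\theta\Psi$.
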